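\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}

\title{Supports in the homology of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of An, Drummond-Cole, and Knudsen on the degree of polynomial growth of the Betti numbers of unordered configuration spaces of graphs. We read the degree off from the support of the $i$th homology over the polynomial ring on the edges. This support is a union of linear subspaces indexed by sets of $i$ vertices, and both containments follow from one exact sequence, which we derive by excision. The same sequence gives finite generation of the homology module and the leading coefficient of the polynomial.
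\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a graph, meaning a finite CW complex of dimension at most one. The space of $k$ unordered particles in $\Gamma$ is
\[
B_k(\Gamma)=\{(x_1,\dots,x_k)\in\Gamma^k : x_a\neq x_b \text{ for } a\neq b\}/\Sigma_k .
\]
For connected $\Gamma$, these spaces are aspherical \cite{Abrams}, and their homology is that of the graph braid groups. Their Betti numbers typically grow with $k$, at a rate determined by An, Drummond-Cole, and Knudsen \cite{ADK20}. The purpose of this paper is to give a simpler, self-contained proof of their theorem.

\subsection{Edge stabilization}
Each edge $e$ gives rise to a self-map $\sigma_e$ of $B(\Gamma)=\bigsqcup_{k\ge0}B_k(\Gamma)$, introduced in \cite{ADK20}, which adds a particle to $e$. Through these maps, the polynomial ring on the set $E$ of edges acts on homology. We reprove the following two results, which are Theorems 1.1 and 1.2 of \cite{ADK20}.

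\begin{theorem}\label{thm:fg}
For every graph $\Gamma$ and every $i\geq0$, edge stabilization makes $H_i(B(\Gamma);\Z)$ a finitely generated module over $\Z[E]$.
\end{theorem}

The second result involves the number $\Delta^i_\Gamma$, which records how many pieces $\Gamma$ can be cut into by deleting $i$ vertices---see Definition \ref{def:delta}.

\begin{theorem}[Degree Theorem]\label{thm:degree}
Suppose that $\Gamma$ has an edge. For every field $\F$ and every $i\geq0$, the function $k\mapsto\dim_\F H_i(B_k(\Gamma);\F)$ is eventually equal to a polynomial, and the degree of this polynomial is exactly $\Delta^i_\Gamma-1$.
\end{theorem}

The remaining theorem of \cite{ADK20}, on formality of singular chains, is not needed for these results and is not treated here.

\subsection{Supports}
The growth of a finitely generated graded module is governed by the dimension of its support. Rather than estimate Betti numbers, we compute this support exactly.

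Call $\Gamma$ \emph{smooth} if its only bivalent vertices are the base points of self-loops, and let $V^{\geq2}$ be the set of vertices of valence at least two. For $W\subseteq V^{\ge2}$, let $P_W$ be the ideal generated by the differences of edges lying in a common component of $\Gamma\setminus W$. Write $Z(P_W)$ for the set of primes containing it.

\begin{theorem}\label{thm:support}
Let $\Gamma$ be a smooth graph, and let $R$ be $\Z$ or a field. As a module over $R[E]$, the $i$th homology has support
\[
\Supp H_i(B(\Gamma);R)=\bigcup_{W\subseteq V^{\geq2},\ |W|=i} Z(P_W).
\]
\end{theorem}

Over a field, $Z(P_W)$ is a linear subspace with one coordinate for each component of $\Gamma\setminus W$ containing an edge, so the Degree Theorem follows at once.

\subsection{Techniques and previous work}
We delete all of the vertices of $\Gamma$ and then restore them one at a time. At the start, the homology is the ring $R[E]$ in degree zero. An exact sequence shows that restoring a vertex either equates the edges at that vertex or raises the homological degree by one. The set $W$ in Theorem \ref{thm:support} lists the vertices at which the second alternative occurs. The argument needs no chain model, spectral sequence, or explicit homology class, and it applies to disconnected graphs and to $i=1$ without change.

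The first homology was computed by Ko--Park \cite{KP}. The case of trees is due to Maci\k{a}\.{z}ek--Sawicki \cite{MS} and to Ramos \cite{Ramos}, who introduced $\Delta^i_\Gamma$ and conjectured the general upper bound. The proof in \cite{ADK20} works in the chain complex of \'{S}wi\k{a}tkowski \cite{Swiatkowski}. Its lower bound comes from a study of products of star classes in one spectral sequence. Its upper bound comes from a family of auxiliary complexes, a second spectral sequence, and an estimate on Tor groups.

The leading coefficient was found in the sequel \cite{ADK22} (see also \cite{ADK26}), which uses a Serre subcategory generated by quotients of the edge ring attached to partitions of $E$. Since membership in such a subcategory constrains the support, that work is the closest precursor of our upper bound. Hainaut--Knudsen--Wawrykow \cite{HKW} rederive the asymptotics in characteristic zero from ordered configuration spaces, using twisted algebras and a spectral sequence.

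Our exact sequence is not new. It is the vertex explosion sequence of \cite[Corollary 5.16]{ADK19}, whose compatibility with the maps $\sigma_e$ was established in \cite{ADK20}. We prove both facts directly by pushing particles away from a vertex, a device found in Gal \cite{Gal}, Agarwal--Banks--Gadish--Miyata \cite{ABGM}, and An \cite{An1}. The form of Theorem \ref{thm:support} recalls the description by Papadima--Suciu \cite{PS} of the resonance variety of a right-angled Artin group, and a link with their work was suggested in \cite{ADK20}. What we contribute is the computation of the support, and in particular the use of Nakayama's lemma to obtain the lower bound.

\subsection{Questions}
Two natural problems lie beyond Theorem \ref{thm:support}.
\begin{enumerate}
\item The theorem determines the minimal primes of $H_i(B(\Gamma);R)$. What are the embedded primes?
\item Torsion of every finite order occurs in the homology of graph braid groups \cite{An2}. What is the support of the torsion subgroup as a $\Z[E]$-module?
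\end{enumerate}

\subsection{Linear outline}
Section \ref{sec:stab} recalls edge stabilization, states the exact sequence, and deduces Theorem \ref{thm:fg}. Section \ref{sec:growth} proves Theorems \ref{thm:support} and \ref{thm:degree}, and then, as a supplement, recovers the leading coefficient. The exact sequence is established in Section \ref{sec:nearest}.

\subsection{Conventions}
Homology has coefficients in $R$, which is $\Z$ or a field, and $A=R[E]$. Thus, $A$ is a Noetherian domain. Homology is graded by the number of particles, but we do not track this grading in exact sequences.

For an ideal $I\subseteq A$, we set $Z(I)=\{\p\in\Spec A: I\subseteq\p\}$. For a module $M$, we set $\Supp M=\{\p\in\Spec A:M_\p\neq0\}$. We use three standard facts about finitely generated $A$-modules.
\begin{enumerate}
\item[(A)] If $0\to M'\to M\to M''\to0$ is exact, then $\Supp M=\Supp M'\cup\Supp M''$.
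\item[(B)] (Nakayama) We have $\Supp(M/IM)=\Supp M\cap Z(I)$.
\item[(C)] (Hilbert) If $R$ is a field and $M$ is graded with support of dimension $n\geq1$, then $\dim_R M_k$ is eventually a polynomial in $k$ of degree exactly $n-1$.
\end{enumerate}
See \cite[Chapter 3, Exercise 19]{AM} for the first two and \cite[Theorem 4.1.3]{BH} for the third. The zero polynomial has degree $-\infty$.

\section{Edge stabilization}\label{sec:stab}

In this section, we extend edge stabilization to graphs with some vertices deleted and describe the effect of restoring a vertex.

\subsection{Graphs}
Let $V$ and $E$ be the sets of vertices and open edges of $\Gamma$. We identify each edge with the interval $(0,5)$ and measure distances along paths. Given a vertex $v$ of valence $d=d(v)$, we list the edges at $v$ as $e_1,\dots,e_d$, with each self-loop appearing twice, and we define the ideal
\[
I_v=(e_2-e_1,\dots,e_d-e_1)\subseteq A.
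\]
This ideal is zero if $d\le1$. For $U\subseteq V$, let $\Gamma[U]\subseteq\Gamma$ be the union of $U$ and all of the open edges, so that $\Gamma[V]=\Gamma$.

\subsection{Topological edge action}
The following definition is that of \cite{ADK20}.

\begin{definition}
Let $e$ be an edge. Given a configuration, let $x_1<\dots<x_n$ be its particles in the interval $(2,3)\subseteq e$, and put $x_0=2$ and $x_{n+1}=3$. The map $\sigma_e:B(\Gamma)\to B(\Gamma)$ replaces these $n$ particles by the $n+1$ midpoints $(x_a+x_{a+1})/2$ and leaves all other particles in place.
\end{definition}

As $x_1$ tends to $2$, so does the first midpoint, and the others tend to the midpoints determined by $x_2,\dots,x_n$. The same holds at the other end, so $\sigma_e$ is continuous. The maps $\sigma_e$ act in disjoint intervals, hence commute, and they preserve each subspace $B(\Gamma[U])$. We therefore have $A$-modules
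\[
M_i(U)=H_i(B(\Gamma[U]);R),
\]
and the module of interest is $M_i(V)$.

\begin{example}\label{ex:empty}
The components of $B(\Gamma[\varnothing])$ are products of open simplices. They are indexed by the number of particles on each edge, that is, by the monomials of $A$. Hence $M_0(\varnothing)\cong A$, and $M_i(\varnothing)=0$ for $i\neq0$.
\end{example}

\subsection{Vertex explosion}
All of the topology that we need is contained in the next result, which we prove in Section \ref{sec:nearest}.

\begin{proposition}\label{prop:sequence}
Let $U\subseteq V$, and let $v\notin U$ be a vertex of valence $d$. If $d=0$, then $M_i(U\cup v)\cong M_i(U)^{\oplus2}$. If $d\geq1$, there is an exact sequence of $A$-modules
\[
0\to M_i(U)/I_vM_i(U)\to M_i(U\cup v)\to M_{i-1}(U)^{\oplus(d-1)}\xrightarrow{\ \delta\ }M_{i-1}(U),
\]
where $\delta(m_2,\dots,m_d)=\sum_{j=2}^d(e_j-e_1)m_j$.
\end{proposition}

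\begin{proof}[Proof of Theorem \ref{thm:fg}]
The modules $M_i(\varnothing)$ are finitely generated by Example \ref{ex:empty}. Since $A$ is Noetherian, Proposition \ref{prop:sequence} and induction on $|U|$ show that every $M_i(U)$ is finitely generated. Take $U=V$ and $R=\Z$.
\end{proof}

Note that this argument gives finite generation of every $M_i(U)$ over a field as well.

\section{Growth of Betti numbers}\label{sec:growth}

We now follow the supports $X_i(U)=\Supp M_i(U)$ as vertices are restored.

\subsection{Connectivity and growth}
Erasing bivalent vertices shows that every graph is homeomorphic to a smooth graph, which is unique up to isomorphism.

\begin{definition}[{\cite{Ramos,ADK20}}]\label{def:delta}
For $\Gamma$ smooth and $W\subseteq V^{\geq2}$, let $\Delta^W_\Gamma$ be the number of components of $\Gamma\setminus W$ containing an edge. Set
\[
\Delta^i_\Gamma=\max\{\Delta^W_\Gamma : W\subseteq V^{\geq2},\ |W|=i\},
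\]
with $\Delta^i_\Gamma=-\infty$ if $i>|V^{\geq2}|$. For a general graph, $\Delta^i_\Gamma$ is computed in a homeomorphic smooth graph.
\end{definition}

Both sides of Theorem \ref{thm:degree} are homeomorphism invariants, so we assume throughout this section that $\Gamma$ is smooth. Two edges lie in the same component of $\Gamma\setminus W$ exactly when they are linked by a chain of edges meeting consecutively at vertices outside $W$. Hence
\begin{equation}\label{eq:PW}
P_W=\sum_{v\in V^{\geq2}\setminus W}I_v .
\end{equation}
The quotient $A/P_W$ is a polynomial ring over $R$ in $\Delta_\Gamma^W$ variables.

Applying (A) and (B) to Proposition \ref{prop:sequence}, we obtain, for $v\in V^{\geq2}\setminus U$, the two containments
\begin{equation}\label{eq:key}
X_i(U)\cap Z(I_v)\ \subseteq\ X_i(U\cup v)\ \subseteq\ \big(X_i(U)\cap Z(I_v)\big)\cup X_{i-1}(U).
\end{equation}
The first leads to the lower bound and the second to the upper bound.

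\begin{proposition}\label{prop:lower}
If $W\subseteq V^{\geq2}$ has $i$ elements, then $Z(P_W)\subseteq X_i(V^{\geq2})$.
\end{proposition}

\begin{proposition}\label{prop:upper}
If $U\subseteq V^{\geq2}$ and $\p\in X_i(U)$, then there is a subset $W\subseteq U$ with $i$ elements such that $I_u\subseteq\p$ for every $u\in U\setminus W$.
\end{proposition}

Granting these two propositions for now, we deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:support}]
By Proposition \ref{prop:sequence}, restoring a univalent vertex leaves $M_i$ unchanged, and restoring an isolated vertex doubles it. Hence $X_i(V)=X_i(V^{\geq2})$. This set contains the stated union by Proposition \ref{prop:lower}. It is contained in the union by \eqref{eq:PW} and Proposition \ref{prop:upper} with $U=V^{\geq2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Take $R=\F$. If $i>|V^{\geq2}|$, then the support in Theorem \ref{thm:support} is empty, so the homology vanishes, as claimed. Otherwise, the support has dimension
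\[
\max_{|W|=i}\dim A/P_W=\Delta^i_\Gamma,
\]
which is positive because $\Gamma$ has an edge. The module $H_i(B(\Gamma);\F)$ is finitely generated and graded by the number of particles, with each edge acting in degree one, so (C) applies.
\end{proof}

\subsection{Lower bound}
The idea is to restore the vertices of $W$ first. Recall that the rank of an $A$-module is its dimension after tensoring with the fraction field of $A$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We claim that $M_{|U|}(U)$ has positive rank for every $U\subseteq V^{\geq2}$. This holds for $U=\varnothing$ by Example \ref{ex:empty}. Suppose that $M=M_{|U|}(U)$ has rank $r>0$, and let $v\in V^{\geq2}\setminus U$ have valence $d$. By Proposition \ref{prop:sequence}, the module $M_{|U|+1}(U\cup v)$ surjects onto the kernel of
\[
\delta:M^{\oplus(d-1)}\to M.
\]
If $d\geq3$, this kernel has rank at least $(d-2)r>0$. If $d=2$, then $e_1=e_2$ by smoothness, so $\delta=0$ and the kernel is $M$. The claim follows by induction.

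In particular, $M_i(W)$ contains a copy of $A$, so $X_i(W)=\Spec A$. Now restore the vertices of $V^{\geq2}\setminus W$ one at a time. The first containment in \eqref{eq:key}, together with \eqref{eq:PW}, gives
\[
X_i(V^{\geq2})\supseteq\bigcap_{v\in V^{\geq2}\setminus W}Z(I_v)=Z(P_W).\qedhere
\]
\end{proof}

\subsection{Upper bound}
Here the order of the vertices does not matter.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We use induction on $|U|$. If $U=\varnothing$, then $i=0$ by Example \ref{ex:empty}, and we take $W=\varnothing$. Assume the result for $U$ in all degrees, and let $\p\in X_i(U\cup v)$ with $v\in V^{\ge2}\setminus U$. By the second containment in \eqref{eq:key}, there are two cases. If $\p\in X_i(U)$ and $I_v\subseteq\p$, then the $i$-element subset of $U$ supplied by induction serves for $U\cup v$. If $\p\in X_{i-1}(U)$, then induction supplies a subset of $U$ with $i-1$ elements, and we add $v$ to it.
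\end{proof}

\subsection{Leading coefficient}
The proof of the Degree Theorem is complete, apart from Proposition \ref{prop:sequence}. Localizing the same sequence also recovers the main theorem of \cite{ADK22}.

\begin{theorem}\label{thm:leading}
Let $\Gamma$ be a connected smooth graph, and suppose that $\Delta=\Delta^i_\Gamma>1$. The polynomial of Theorem \ref{thm:degree} has leading coefficient
\[
\frac{1}{(\Delta-1)!}\sum_{W}\prod_{w\in W}(d(w)-2),
\]
where the sum is over the sets $W\subseteq V^{\geq2}$ with $|W|=i$ and $\Delta^W_\Gamma=\Delta$.
\end{theorem}

\begin{proof}
Fix such a set $W$, and put $\p=P_W$. We first show that $I_w\not\subseteq\p$ for every $w\in W$; this step is essentially \cite[Lemma 3.18]{ADK20}. If $I_w\subseteq\p$, then $W'=W\setminus w$ satisfies $\Delta_\Gamma^{W'}=\Delta>1$, so $W'$ is nonempty. Let $e$ be the last edge of a shortest edge path from $w$ to $W'$, and let $u$ be the endpoint of $e$ outside $W'$. Then $u\in V^{\geq2}$, so there is an edge $e'\neq e$ at $u$. The edges $e$ and $e'$ share a component of $\Gamma\setminus W'$, whereas $e$ is an entire component of $\Gamma\setminus(W'\cup u)$. Hence $\Delta_\Gamma^{W'\cup u}>\Delta$, which is a contradiction.

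It follows that $W=\{v:I_v\not\subseteq\p\}$, so distinct sets $W$ give distinct primes. By Theorem \ref{thm:support}, these are exactly the primes of dimension $\Delta$ in the support.

Next, we localize at $\p$. For $w\in W$, one of the coefficients of the corresponding map $\delta$ becomes a unit, so Proposition \ref{prop:sequence} gives
\[
M_n(U\cup w)_\p\cong M_{n-1}(U)_\p^{\oplus(d(w)-2)}
\]
for every $n$ and every $U$ not containing $w$. The same proposition in degree zero gives $M_0(V\setminus W)\cong A/\p$. Restoring the $i$ vertices of $W$ in turn, we find that $M_i(V)_\p$ has length $\prod_{w\in W}(d(w)-2)$.

Finally, a finitely generated graded $A$-module $M$ has a finite filtration whose quotients are shifts of modules $A/\mathfrak q$, with $\mathfrak q$ a homogeneous prime in the support. Each minimal prime $\mathfrak q$ of the support occurs as many times as the length of $M_{\mathfrak q}$ \cite[Proposition I.7.4]{Hartshorne}. For $M=M_i(V)$, each quotient $A/P_W$ of dimension $\Delta$ contributes the leading term $k^{\Delta-1}/(\Delta-1)!$, and all other quotients contribute in lower degree.
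\end{proof}

\begin{example}
Deleting two vertices of the complete graph $K_4$ cuts off the edge between them and leaves the other five edges connected. Thus, the support of $H_2(B(K_4);\F)$ is a union of six planes, and the second Betti number grows like $6k$. Its exact value for $k>2$ is $6k-15$ \cite[Table 1]{ADK20}.
\end{example}

\section{Nearest particles and the proof of Proposition \ref{prop:sequence}}\label{sec:nearest}

Fix $U\subseteq V$ and a vertex $v\notin U$ of valence $d$, and set $\Gamma'=\Gamma[U\cup v]$ and $\Gamma''=\Gamma[U]$. If $d=0$, then $B(\Gamma')$ is the disjoint union of two copies of $B(\Gamma'')$, according to whether $v$ is occupied. This splitting respects each $\sigma_e$, which proves the proposition in this case. From now on, we assume that $d\geq1$.

\subsection{Nearest particles}
Write $|p|$ for the distance in $\Gamma$ from $p$ to $v$. The ball $\{|p|\leq2\}$ is a star with $d$ legs, the $j$th of which runs into $e_j$. It contains no vertex other than $v$ and meets none of the intervals $(2,3)$. Set $S=\{|p|<1\}$, and let $N\subseteq B(\Gamma')$ be the open set of configurations having a particle in $S$ that is strictly closer to $v$ than every other particle.

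For $0\le t<1$, define $\varphi_t:\Gamma''\to\Gamma''$ by sliding the point at distance $s\in(0,2]$ along its leg to distance $t+(1-t/2)s$ and fixing all other points. This map is a homeomorphism onto $\{p\in \Gamma':|p|>t\}$, and both $\varphi_t$ and its inverse are jointly continuous in $t$ and the point.

\begin{lemma}\label{lem:product}
The formula $\Phi(p,y)=\{p\}\cup\varphi_{|p|}(y)$ defines a homeomorphism of pairs
\[
\Phi:(S,\,S\setminus v)\times B(\Gamma'')\to\big(N,\,N\cap B(\Gamma'')\big),
\]
and $\Phi(p,\sigma_e(y))=\sigma_e(\Phi(p,y))$ for every edge $e$.
\end{lemma}

\begin{proof}
The particle $p$ nearest to $v$ depends continuously on a configuration $x\in N$, and the inverse of $\Phi$ sends $x$ to $\big(p,\varphi_{|p|}^{-1}(x\setminus p)\big)$. The configuration $x$ avoids $v$ if and only if $p\neq v$. The last claim holds because $\Phi(p,-)$ changes a configuration only within distance $2$ of $v$, while $\sigma_e$ changes it only in $(2,3)\subseteq e$.
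\end{proof}

Let $p_j$ be the point on the $j$th leg with $|p_j|=1/2$, and define $\tau_j:B(\Gamma'')\to B(\Gamma'')$ by $\tau_j(y)=\Phi(p_j,y)$.

\begin{lemma}\label{lem:homotopy}
The maps $\tau_j$ and $\sigma_{e_j}$ are homotopic as self-maps of $B(\Gamma'')$.
\end{lemma}

\begin{proof}
The configurations $\tau_j(y)$ and $\sigma_{e_j}(y)$ occupy the same vertices and have the same number of particles on each edge. On each edge, match their particles in increasing order and interpolate linearly. Strict inequalities are preserved, so the result is a path in $B(\Gamma'')$.

Continuity in $y$ is clear except when a particle of $y$ sits at a vertex $u\in U$, from which it may move onto an edge. Neither map changes the part of a configuration at distance less than $2$ from $u$. Therefore, for nearby configurations, this particle is matched with itself and stays fixed, and it has no effect on how the other particles are matched. The homotopy is thus continuous at these configurations as well.
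\end{proof}

\subsection{Proof of Proposition \ref{prop:sequence}}
Every configuration containing $v$ lies in $N$, so the open sets $N$ and $B(\Gamma'')$ cover $B(\Gamma')$. The relative homology $H_*(S,S\setminus v)$ is concentrated in degree one, where it is free on paths $\gamma_j$ from $p_1$ to $p_j$ for $2\leq j\leq d$. Excision, Lemma \ref{lem:product}, and the K\"unneth theorem give $A$-linear isomorphisms
\begin{align*}
H_i\big(B(\Gamma'),B(\Gamma'')\big)&\cong H_i\big(N,N\cap B(\Gamma'')\big)\\
&\cong H_1(S,S\setminus v)\otimes_R M_{i-1}(U)\cong M_{i-1}(U)^{\oplus(d-1)}.
\end{align*}
By Lemma \ref{lem:homotopy}, the connecting homomorphism of the pair sends $\gamma_j\otimes m$ to
\[
(\tau_j)_*m-(\tau_1)_*m=(e_j-e_1)m,
\]
so it is the map $\delta$. Since each $\sigma_e$ is a map of pairs, the long exact sequence of the pair is an exact sequence of $A$-modules
\[
M_i(U)^{\oplus(d-1)}\xrightarrow{\delta}M_i(U)\to M_i(U\cup v)\to M_{i-1}(U)^{\oplus(d-1)}\xrightarrow{\delta}M_{i-1}(U).
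\]
The image of the first map is $I_vM_i(U)$, and the proposition follows. \qed

\end{document}
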